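\documentclass[letterpaper]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ER}{\exists\R}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\hp}{\widehat{\mathbf{p}}}
\newcommand{\hq}{\widehat{\mathbf{q}}}
\DeclareMathOperator{\interior}{int}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Existence of Multiview Chiral Reconstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when $m$ images of $n$ points, taken by unknown cameras, have a reconstruction that lies in front of every camera. For projective cameras and images in general position we find a sharp threshold. If $n\le5$, it suffices to test a bounded number of views at a time. If $n\ge6$, then for every $m\ge3$ there are $m$ images with no chiral reconstruction, although any $m-1$ of them have one. Nevertheless, existence can be decided in time polynomial in $m$, $n$ and the bit size, for projective and for Euclidean cameras, with no genericity assumption. In both models the problem becomes complete for the existential theory of the reals once observations may be missing or are known only to a tolerance.
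\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A reconstruction of a set of images is \emph{chiral} if each world point is in front of the cameras that observe it. Only such a reconstruction describes a scene that could have been photographed. For known cameras this condition is well understood. Agarwal, Pryhuber, Sinn and Thomas \cite{APST} describe the region in front of a camera arrangement. They show that, for cameras in general position, the closure of its image is cut out by the epipolar and trifocal equations together with inequalities in two views each. They propose this description as the basis for a theory of chiral reconstruction. The first question for such a theory concerns unknown cameras: given the images alone, is there a chiral reconstruction?

Hartley \cite{Hartley} showed that two linear programs decide whether a \emph{given} projective reconstruction can be made chiral. This answers the question when the projective reconstruction is unique, but images can have continuous families of reconstructions. Werner \cite{WernerFive,WernerComb} discovered that five point pairs may have no chiral reconstruction, and derived necessary conditions from oriented matroids. Pryhuber, Sinn and Thomas \cite{PST} studied two views in detail and gave a finite test for five generic pairs. Recently Werman \cite{Werman} treated five points in many views. He proved that a common Radon partition is necessary and sufficient for up to three views, but not for four. He also noted that the sets governing further views need not be convex, so that Helly's theorem does not apply to them.

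In this paper both the number $m$ of views and the number $n$ of points are arbitrary. We first ask whether chirality remains \emph{local} when the cameras are unknown, that is, whether it can be verified on a bounded number of views at a time. Our main result is that, for projective cameras and images in general position, this is so exactly when $n\le5$ (Corollary~\ref{cor:threshold}). For $n\ge6$ and every $m\ge3$ there are images that have a projective reconstruction and satisfy every valid chirality constraint on $m-1$ views, yet depict no real scene (Theorem~\ref{thm:nonlocal}). Thus the chiral multiview constraints of \cite{APST} have no camera-free analog of bounded order. For five points, we express Werman's sets through distances on a sphere and show that they obey Helly's theorem despite not being convex (Theorems~\ref{thm:helly} and~\ref{thm:five}).

We then determine the complexity of the question. If every point is observed in every view, it can be answered in polynomial time, however degenerate the images are (Theorem~\ref{thm:poly}). If observations may be missing, it is as hard as deciding whether an arbitrary polynomial system has a real solution. This is so even on instances whose projective reconstruction is trivial. The same hardness holds for complete observations with a bound on the reprojection error (Theorem~\ref{thm:hard}). For comparison, Nist\'er, Kahl and Stew\'enius \cite{NKS} proved that structure from motion with missing data is NP-hard. When the cameras, or only their rotations, are known, chirality makes the bounded error problem convex \cite{KahlHartley}.

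Several ingredients come from earlier work. The ambiguity of scenes and cameras on an elliptic quartic is known from the theory of critical configurations \cite{HartleyKahl}; we determine how chirality varies along this ambiguity. The handedness function for five points is Werman's. Our hardness proofs start from the theorem of Mn\"ev and Shor \cite{Mnev,Shor}. Sign patterns of points and planes were used for a different visibility problem by Basri et al.~\cite{Basri}.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:six} treats six or more points, Section~\ref{sec:five} treats five points, and Section~\ref{sec:complexity} contains the complexity results. Section~\ref{sec:summary} is a summary. Proofs of several lemmas are deferred to Section~\ref{sec:proofs}.

\section{Background and Notation}\label{sec:background}

For $\bv x\in\R^d$ write $\widehat{\bv x}=(\bv x,1)$. A \emph{camera} is a matrix $A=\begin{bmatrix}G&\bv t\end{bmatrix}\in\R^{3\times4}$ with $\det G>0$. Every finite projective camera has such a representative. The camera is \emph{Euclidean} if $G\in SO(3)$; we assume this only where we say so. The third coordinate of $A\hq$ is the \emph{depth} of the world point $\bv q\in\R^3$.

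A set of \emph{correspondences} $\mathcal P$ consists of points $\bv p_{ik}\in\R^2$, where $i\le m$ indexes the views and $k\le n$ the world points. It is \emph{complete} if every pair $(i,k)$ occurs. We assume completeness except in Section~\ref{sec:hard}. An image is in \emph{general position} if no three of its points are collinear.

\begin{definition}\label{def:chiral}
A \emph{chiral reconstruction} of $\mathcal P$ consists of cameras $A_i$ and points $\bv q_k\in\R^3$ such that $A_i\hq_k=w_{ik}\hp_{ik}$ with $w_{ik}>0$ for every observation.
\end{definition}

In a \emph{projective reconstruction} the $A_i$ are any matrices of rank three, the world points are any vectors in $\R^4$, and we ask only that $w_{ik}\ne0$. As in \cite{Werman}, Definition~\ref{def:chiral} requires finite world points and permits coincident centers.

The next lemma is a form of Hartley's chiral inequalities \cite{Hartley}; see also \cite[Section 5]{APST}. We write $[A;\bv h]$ for the $4\times4$ matrix obtained by appending the row $\bv h^\top$ to $A$.

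\begin{lemma}\label{lem:upgrade}
Let $A_i\in\R^{3\times4}$ and $\bv q_k\in\R^4$ satisfy $A_i\bv q_k=w_{ik}\hp_{ik}$ with all $w_{ik}>0$. Suppose that $\bv h^\top\bv q_k>0$ for all $k$, and that the numbers $\det[A_i;\bv h]$ are nonzero and of one sign. Then $\mathcal P$ has a chiral reconstruction.
\end{lemma}

\begin{proof}
Choose $H\in GL_4$ with last row $\bv h^\top$ and with determinant of that sign. The left block of $A_iH^{-1}$ has determinant $\det[A_i;\bv h]/\det H>0$, and $H\bv q_k$ has positive last coordinate.
\end{proof}

The definition in \cite{APST} also admits world points at infinity. For projective cameras and complete correspondences this makes no difference: apply Lemma~\ref{lem:upgrade} with $\bv h$ equal to $(0,0,0,1)$ plus a small positive multiple of the third row of $A_1$.

\begin{definition}
Chirality of $n$ points is \emph{local} if there is a number $N$ with the following property. A finite set of images of $n$ points, each in general position, has a chiral reconstruction whenever every subset of at most $N$ images has one.
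\end{definition}

We use two standard theorems. The first is Helly's topological theorem \cite{Helly,Debrunner}. Consider a finite family of open subsets of $\R^3$ in which any four or fewer members have a common point, and any three or fewer have contractible intersection. Then the intersection of the whole family is nonempty and has the homology of a point.

The second is quantifier elimination in fixed dimension \cite[Chapter 14]{BPR}. A first order formula over $\R$, with a fixed number of variables and densely written rational polynomials, can be converted to an equivalent quantifier-free formula in polynomial time. In particular such sentences can be decided in polynomial time.

\section{Six or More Points}\label{sec:six}

\begin{theorem}\label{thm:nonlocal}
For all $m\ge3$ and $n\ge6$ there are $m$ images of $n$ points, each in general position, such that
\begin{enumerate}
\item the $m$ images have a projective reconstruction,
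\item any $m-1$ of them have a chiral reconstruction, and
\item the $m$ images have no chiral reconstruction.
\end{enumerate}
\end{theorem}

The world points will lie on a short arc of an elliptic quartic whose real locus is one circle. The centers will be equally spaced around this circle. All centers can slide along the curve together, while the scene deforms and the images stay fixed. A camera whose center is inside the arc has world points both in front of it and behind it. The spacing ensures that some center is always inside the arc.

To make this precise, let $\Lambda$ be the lattice generated by $1$ and $\frac12+\sqrt{-1}$. It is invariant under conjugation, $\Lambda\cap\R=\Z$, and $\bar z\equiv z\pmod\Lambda$ only when $z\in\R+\Lambda$. Let $\sigma$ be its Weierstrass sigma function. This is an odd entire function, real on $\R$ and positive on $(0,1)$. Its zeros are simple and are the points of $\Lambda$.

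For $d\ge2$ and $\phi\in\R$, let $V_d(\phi)$ be the space of entire functions $f$ that are real on $\R$ and for which $f(t)/(\sigma(t)^{d-1}\sigma(t-\phi))$ is $\Lambda$-periodic. We recall the following facts about elliptic functions.
\begin{itemize}
\item $V_d(\phi)$ has real dimension $d$, and its elements have no common zero.
\item A nonzero element has $d$ zeros modulo $\Lambda$, counted with multiplicity. Their sum is congruent to $\phi$.
\item $V_d(\phi)$ contains $\prod_j\sigma(t-a_j)$ whenever $a_1,\dots,a_d$ sum to $\phi$ and are permuted by conjugation.
\item $V_d(\phi)V_e(\psi)\subseteq V_{d+e}(\phi+\psi)$, and $\sigma(t-c)V_d(\phi)\subseteq V_{d+1}(\phi+c)$ for $c\in\R$.
\end{itemize}
Let $\bv u$ and $\bv v$ be column vectors of functions that form bases of $V_3(0)$ and $V_4(0)$. Then $\bv u_\psi(t):=\bv u(t-\psi/3)$ and $\bv v_\phi(t):=\bv v(t-\phi/4)$ are bases of $V_3(\psi)$ and $V_4(\phi)$.

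Put $\psi_i=i/m$ for $i=1,\dots,m$. Choose
\begin{equation}\label{eq:t}
0<t_1<\dots<t_n<2/m\qquad\text{with}\qquad t_n-t_1>1/m,
\end{equation}
so that $1,t_1,\dots,t_n$ are linearly independent over $\mathbb Q$. With $z=(\psi_i+\sqrt{-1})/2$, the function $\sigma(t)\sigma(t-z)\sigma(t-\bar z)\in V_3(\psi_i)$ is positive on $(0,1)$. Hence there is a matrix $T_i$ with $\det T_i>0$ such that every $T_i\bv u_{\psi_i}(t_k)$ has positive third coordinate. Define the images by
\begin{equation}\label{eq:images}
\hp_{ik}=\text{a positive multiple of }T_i\bv u_{\psi_i}(t_k).
\end{equation}
They are in general position, because three collinear points would give $t_a+t_b+t_c\equiv\psi_i\pmod\Z$.

The following lemma, proved in Section~\ref{sec:proofs}, shows that sliding along the curve accounts for all reconstructions.

\begin{lemma}\label{lem:allrec}
Suppose that $A_i\in\R^{3\times4}$ and $\bv q_k\in\R^4$ satisfy $A_i\bv q_k=w_{ik}\bv u_{\psi_i}(t_k)$ with $w_{ik}\ne0$ for all $i,k$. Then there are real numbers $\phi,\gamma_i,\lambda_k$ such that
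\[
w_{ik}=\gamma_i\lambda_k\,\sigma(t_k-c_i),\qquad\text{where }c_i=\phi-\psi_i .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
Fix $j\le m$. Let $\phi=(j+1)/m$ and $c_i=\phi-\psi_i=(j+1-i)/m$. For $c\in\R$ there is a unique $3\times4$ matrix $A(c)$ with
\begin{equation}\label{eq:Ac}
A(c)\bv v_\phi(t)=\sigma(t-c)\,\bv u_{\phi-c}(t).
\end{equation}
It has rank three and depends continuously on $c$. Since the $t_k$ are irrational, $\sigma(t_k-c_i)\ne0$. So the matrices $T_iA(c_i)$ and the points $\bv v_\phi(t_k)$ form a projective reconstruction, which proves (1).

For (2), omit view $j$. If $i>j$, then $c_i\le0$ and $t_k-c_i\in(0,1)$ for all $k$; put $s_i=1$. If $i<j$, then $c_i\ge2/m$ and $t_k-c_i\in(-1,0)$ for all $k$; put $s_i=-1$. With $A_i=s_iT_iA(c_i)$, all the scalars $w_{ik}$ for $i\ne j$ are positive. It remains to find the vector $\bv h$ of Lemma~\ref{lem:upgrade}.

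By \eqref{eq:Ac} the kernel of $A(c)$ is spanned by $\bv v_\phi(c)$. Therefore
\[
\det[A(c);\bv h]=\kappa(c)\,\bv h^\top\bv v_\phi(c)\qquad\text{for all }\bv h\in\R^4 .
\]
The function $\kappa$ is continuous and never zero, so its sign is constant. The numbers $t_k$ and $c_i$ $(i\ne j)$ lie in a closed interval of length less than one, hence in an open interval $(y,y+1)$. Choose $x$ with $t_n<x<\min(2/m,y+1)$. Choose $z$ with imaginary part $1/2$ and $x+y+z+\bar z=\phi$. Define $\bv h$ by
\[
\bv h^\top\bv v_\phi(t)=\sigma(x-t)\,\sigma(t-y)\,\sigma(t-z)\,\sigma(t-\bar z).
\]
On $(y,y+1)$ this function has the sign of $x-t$. It is thus positive at each $t_k$ and has sign $s_i$ at $c_i$. So $\det[A_i;\bv h]$ has the sign of $\kappa$ for every $i\ne j$, and Lemma~\ref{lem:upgrade} gives (2).

For (3), suppose that all $m$ images have a chiral reconstruction. By \eqref{eq:images}, Lemma~\ref{lem:allrec} applies with all $w_{ik}>0$. Let $\phi$ and $c_i$ now be the numbers it provides. Then $\sigma(t_1-c_i)\sigma(t_n-c_i)$ is nonzero and has the sign of $\lambda_1\lambda_n$, independently of $i$. This product is negative exactly when $c_i+\Z$ meets $(t_1,t_n)$. But the $c_i$ are $m$ equally spaced points of $\R/\Z$. By \eqref{eq:t}, the interval contains at least one and at most two of them. Since $m\ge3$, both signs occur, a contradiction.
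\end{proof}

\begin{remark}\label{rem:unique}
The ambiguity of the scene is essential. Suppose that every set of views containing the first two has at most one projective reconstruction, up to homographies and rescaling. If every ten or fewer views have a chiral reconstruction, then all the views do.

To see this, fix a chiral reconstruction of the first two views. Each further view $i$ then has a matrix $A_i$ with all $w_{ik}>0$. For each of the two signs, the vectors $\bv h$ with $\bv h^\top\hq_1=1$ that satisfy Lemma~\ref{lem:upgrade} for the views $1,2,i$ form a convex set in a three-dimensional space. If both signs failed for the whole family, Helly's theorem would exhibit the failure on $2+4+4$ views.
\end{remark}

\section{Five Points}\label{sec:five}

In this section $n=5$ and all images are in general position. We begin with the setup of \cite{Werman}.

The \emph{dependencies} of an image form the plane
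\[
W=\Big\{\bv b\in\R^5:\sum_kb_k\hp_k=0\Big\}.
\]
A nonzero dependency has entries of both signs and at most one zero entry. The five lines $b_k=0$ cut $W$ into ten open sectors. Their sign vectors, up to a global sign, are the five \emph{Radon partitions} of the image. The \emph{ends} of a partition are the two indices $k$ for which $b_k$ vanishes on an edge of its sector. Changing the sign at an end gives the adjacent partition.

A scene is \emph{generic} if no four of its points are coplanar. It then has a dependency $\sum a_k\hq_k=0$, unique up to scale and without zero entries. Its \emph{orientation} is the sign of $\det(\hq_1,\dots,\hq_4)$. For a sign vector $\bv s$ with both signs, let $Q_{\bv s}$ be the set of $\bv a\in\R^5$ with these signs whose positive entries sum to $1$ and whose negative entries sum to $-1$. This is the relative interior of a three-dimensional polytope. A point of $Q_{\bv s}$ and an orientation $\epsilon$ determine a generic scene up to orientation preserving affine maps.

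\begin{definition}
For an image, $U(\bv s,\epsilon)$ is the set of $\bv a\in Q_{\bv s}$ such that some camera maps the scene $(\bv a,\epsilon)$ to the image with positive depths.
\end{definition}

If the depths are $w_k$, then $(a_kw_k)_k\in W$. So $U(\bv s,\epsilon)$ is empty unless $\bv s$ is a Radon partition of the image.

For $\bv s=(+,+,-,-,-)$ we write $\bv a=(x_1,x_2,-y_3,-y_4,-y_5)$. Here $x_1+x_2=1$, and $\bv y$ is in the interior of the triangle
\[
\Delta=\{(y_3,y_4,y_5)\ge0:\ y_3+y_4+y_5=1\},
\]
whose vertices we call $\bv e_3,\bv e_4,\bv e_5$. The map $\bv y\mapsto\sqrt{\bv y}$, taken coordinatewise, identifies $\Delta$ with an octant of the unit sphere. Let $\bv r=(r_3,r_4,r_5)$ have nonzero entries of both signs. Let $d_{\bv r}(\bv y)\in[0,\pi/2]$ be the spherical distance from $\bv y$ to the polygon $H_{\bv r}=\{\bv z\in\Delta:\bv r^\top\bv z\ge0\}$, and put
\begin{equation}\label{eq:f}
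f_{\bv r}(\bv y):=\cos^2d_{\bv r}(\bv y)=\max_{\bv z\in H_{\bv r}}\Big(\sum_k\sqrt{y_kz_k}\Big)^2 .
\end{equation}
This function is continuous, and it equals $1$ exactly on $H_{\bv r}$. The next three lemmas are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:f}
For $\bv y\in\interior\Delta$,
\begin{equation}\label{eq:dual}
f_{\bv r}(\bv y)=\inf\Big\{\sum_k\frac{y_k}{1-vr_k}\ :\ 0<v<\frac1{\max_kr_k}\Big\}.
\end{equation}
The function $f_{\bv r}$ is concave on $\Delta$. If $r_4,r_5<0$, it is linear on the edge $[\bv e_4,\bv e_5]$.
\end{lemma}

\begin{lemma}\label{lem:U}
Let $\bv s$ be a Radon partition of an image. If its ends have the same sign, then $U(\bv s,\epsilon)=Q_{\bv s}$ for both orientations. Otherwise, up to relabeling and a global sign, $\bv s=(+,+,-,-,-)$. In that case $U(\bv s,\epsilon)=Q_{\bv s}$ for one orientation, and for the other
\begin{equation}\label{eq:U}
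U(\bv s,\epsilon)=\{\bv a\in Q_{\bv s}:\ x_j>f_{\bv r}(\bv y)\}.
\end{equation}
Here $j\in\{1,2\}$ is the index that is not an end, and $\bv r$ is determined by the image.
\end{lemma}

\begin{lemma}\label{lem:generic}
If images of five points in general position have a chiral reconstruction, then they have one with a generic scene.
\end{lemma}

By Lemma~\ref{lem:f}, the sets \eqref{eq:U} are complements of convex sets. Arbitrary families of such complements have no Helly property, but these do.

\begin{theorem}\label{thm:helly}
Fix $\bv s$ and $\epsilon$, and let $U_1,\dots,U_m$ be the sets $U(\bv s,\epsilon)$ of $m$ images. If any four or fewer have a common point, then $\bigcap_iU_i$ is nonempty and has the homology of a point.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:U} we may assume that all $U_i$ have the form \eqref{eq:U}. By Helly's topological theorem it suffices to show that a nonempty intersection $X$ of at most three of them is contractible.

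The projection $\bv a\mapsto\bv y$ maps $X$ onto an open set $Y\subseteq\interior\Delta$. Its fibers are open intervals with continuously varying endpoints, so it suffices to show that $Y$ is contractible. If all the sets have the same index $j$, then $Y$ is given by inequalities $\bv r^\top\bv y<0$ and is convex. Otherwise one of the two indices occurs exactly once. Let $\bv r'$ be the vector of that set, and let $\bv r$ range over the vectors of the others. Since $x_1+x_2=1$, we have $Y=\Omega\cap\interior\Delta$, where
\[
\Omega=\Delta\smallsetminus\bigcup_{\bv r}K_{\bv r},\qquad
K_{\bv r}=\{f_{\bv r}+f_{\bv r'}\ge1\}=\{d_{\bv r}+d_{\bv r'}\le\pi/2\}.
\]
Each $K_{\bv r}$ is compact, and is convex by Lemma~\ref{lem:f}. It contains $\bv e_k$ whenever $r_k>0$ or $r'_k>0$. We may assume $r'_3>0$, so that every $K_{\bv r}$ contains $\bv e_3$.

\smallskip\noindent\textit{Step 1: every point of $Y$ is joined to $\partial\Delta$ by a path in $\Omega$.}
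For $\bv y\in\interior\Delta$ the function $\bv z\mapsto\sum\sqrt{y_kz_k}$ is strictly concave. So $\bv y$ has a unique nearest point in $H_{\bv r'}$. It follows that $d_{\bv r'}$ is continuously differentiable on $\interior\Delta\smallsetminus H_{\bv r'}$, with spherical gradient of length one. This set contains $Y$.

Follow a maximal integral curve of the gradient from a point of $Y$; one exists by Peano's theorem. Along it $d_{\bv r'}$ increases at unit rate. Each $d_{\bv r}$ is $1$-Lipschitz, so $d_{\bv r}+d_{\bv r'}$ does not decrease. Since $d_{\bv r'}\le\pi/2$, the curve has finite length and converges. By maximality its limit is on $\partial\Delta$. The curve and its limit lie in $\Omega$.

\smallskip\noindent\textit{Step 2: $\Omega\cap\partial\Delta$ is connected.}
It suffices to show that each $\partial\Delta\smallsetminus K_{\bv r}$ is an interval of the open arc $\partial\Delta\smallsetminus\{\bv e_3\}$. Suppose first that $K_{\bv r}$ contains a second vertex, say $\bv e_4$. By convexity it contains $[\bv e_3,\bv e_4]$, and it meets the other two edges in segments starting at $\bv e_3$ and $\bv e_4$. What remains is an interval around $\bv e_5$, or is empty.

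Otherwise $\bv e_4,\bv e_5\notin K_{\bv r}$, so $r_4,r_5,r'_4,r'_5$ are negative. By Lemma~\ref{lem:f}, $f_{\bv r}+f_{\bv r'}$ is linear on $[\bv e_4,\bv e_5]$, so this edge misses $K_{\bv r}$. The other two edges meet $K_{\bv r}$ in segments starting at $\bv e_3$. Again an interval remains.

\smallskip\noindent\textit{Step 3: $Y$ is contractible.}
By Steps 1 and 2, $\Omega$ is path connected. It is open in $\Delta$, so a small contraction towards the centroid moves any path in $\Omega$ into $Y$. Hence $Y$ is connected. Its complement in the extended plane is the union of the complement of $\interior\Delta$ and the convex sets $K_{\bv r}$. All of these contain $\bv e_3$, so the complement is connected. Thus $Y$ is a simply connected plane domain.
\end{proof}

\begin{theorem}\label{thm:five}
Any number of images of five points in general position have a chiral reconstruction if every $41$ or fewer of them have one.
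\end{theorem}

\begin{proof}
Suppose there is no chiral reconstruction. For each of the five Radon partitions $\bv s$ of the first image and each orientation $\epsilon$, Theorem~\ref{thm:helly} gives at most four images whose sets $U(\bv s,\epsilon)$ have no common point. Together with the first image these are at most $41$ images. They have no chiral reconstruction with a generic scene, and so none at all by Lemma~\ref{lem:generic}.
\end{proof}

Images of at most four points in general position always have a chiral reconstruction \cite[Section 1]{Werman}. Theorems~\ref{thm:nonlocal} and~\ref{thm:five} therefore give the following.

\begin{corollary}\label{cor:threshold}
Chirality of $n$ points is local if and only if $n\le5$.
\end{corollary}

\section{The Complexity of Chiral Reconstruction}\label{sec:complexity}

From now on image coordinates are rational, and no general position is assumed.

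\subsection{Complete Correspondences}

The number of unknowns in Definition~\ref{def:chiral} grows with $m+n$, so general decision procedures take exponential time. By Theorem~\ref{thm:nonlocal}, testing small sets of views separately is not an alternative. However, the cameras interact only through a bounded number of real parameters.

\begin{theorem}\label{thm:poly}
Whether complete correspondences have a chiral reconstruction can be decided in time polynomial in $m$, $n$ and the bit size of the coordinates. The same holds for Euclidean cameras.
\end{theorem}

\begin{proof}
Let $\mathrm{Sees}(A,\bv q,\bv p)$ state that $A$ is a camera of the required kind and that $A\hq$ is a positive multiple of $\hp$. This is a formula of bounded size.

We first test for a reconstruction in which all centers coincide. In such a reconstruction we may take $A_1=\begin{bmatrix}I&\bv 0\end{bmatrix}$ and slide each world point along its ray to $\bv q_k=\hp_{1k}$. The test then consists of one sentence in $12$ variables for each view.

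Next fix three \emph{reference} views, with repetitions allowed. Let $\bv x\in\R^{39}$ consist of their three camera matrices and one more point $\bv q^*\in\R^3$. Each reference view confines $\bv q_k$ to a line through its center, by two linear equations. Together these form a system $M_k\bv q=\bv g_k$, with $M_k$ of size $6\times3$ and all entries linear in $\bv x$. Define
\[
\bv q_k(\bv x)=\begin{cases}(M_k^\top M_k)^{-1}M_k^\top\bv g_k&\text{if }\det(M_k^\top M_k)\ne0,\\ \bv q^*&\text{otherwise,}\end{cases}
\]
and let $\Psi_i(\bv x)$ be the formula
\[
\exists A\ \bigwedge_{k=1}^n\mathrm{Sees}(A,\bv q_k(\bv x),\bv p_{ik}).
\]
After splitting the two cases for each $k$ and clearing denominators, $\Psi_i$ has $51$ variables and $O(n)$ polynomials of bounded degree. Eliminate the quantifier from each $\Psi_i$ separately. Then $\exists\bv x\bigwedge_i\Psi_i(\bv x)$ is a sentence of polynomial size in $39$ variables. Decide it for each of the $m^3$ choices of reference views. All of this takes polynomial time.

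If one of these sentences is true, there is clearly a chiral reconstruction. Conversely, take a chiral reconstruction whose centers do not all coincide. The three reference lines for $k$ pass through $\bv q_k$, so $M_k$ has rank three unless they coincide. If the centers are not collinear, choose three noncollinear ones as references. Then $\bv q_k(\bv x)=\bv q_k$ for all $k$.

If the centers span a line $L$, choose references with two distinct centers. Then $M_k$ has rank three exactly when $\bv q_k\notin L$. In each view all the world points on $L$ have the same image. So they can all be replaced by one of them, which we take as $\bv q^*$. In both cases one of the sentences is true.
\end{proof}

\subsection{Missing or Inexact Correspondences}\label{sec:hard}

The class $\ER$ consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over $\R$. It contains NP.

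\begin{theorem}\label{thm:hard}
Each of the following problems is $\ER$-complete.
\begin{enumerate}
\item Decide whether correspondences with five observations in each view have a chiral reconstruction.
\item Decide whether correspondences with three observations in each view have a chiral reconstruction with Euclidean cameras.
\item Given complete correspondences, decide whether there are cameras and world points with all depths positive and all reprojection errors less than $1$. The cameras may be projective or Euclidean.
\end{enumerate}
\end{theorem}

We use the language of oriented matroids \cite{BLSWZ}. For a vector configuration, the \emph{circuits} are the sign vectors of its minimal dependencies. The \emph{topes} are the sign vectors of the linear forms that vanish on none of its vectors. The following lemma collects known facts; details are in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:om}
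Let $d\in\{3,4\}$. It is $\ER$-hard to decide whether a uniform acyclic oriented matroid $\mathcal M$ of rank $d$ is realizable. Its circuits and topes can be listed in polynomial time. It is realizable if and only if there are vectors in $\R^d$ on which every tope of $\mathcal M$ is the sign vector of a linear form.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
All three problems are existential sentences of polynomial size. For hardness we reduce from Lemma~\ref{lem:om}.

(1) Let $\mathcal M$ have rank four, and take one world point for each element. Each circuit $\bv s$ has five elements and both signs. For each circuit we add a bounded number of views that observe only these five points.

If the parts of $\bv s$ have sizes two and three, use a fixed convex pentagon, with all labelings in which the smaller part is a diagonal. The Radon partitions of a convex pentagon separate a diagonal from the other vertices. Every other pair is an edge in some labeling. So $\bv s$ is the only partition common to these views.

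If the parts have sizes one and four, use a fixed convex quadrilateral with an interior point, in general position. Take all labelings in which the smaller part is the interior point. A single vertex is never a part of a Radon partition. Neither is an edge, nor the interior point together with a vertex $k$, if it lies outside the triangle of the other three vertices. Again $\bv s$ is the only common partition.

In a chiral reconstruction, any nonzero dependency of these five world points has the signs of a dependency of each of these views. If it had a zero entry, both adjacent partitions would be common to all the views. So its sign vector is $\pm\bv s$. Hence the vectors $\hq_k$ realize $\mathcal M$.

Conversely, a realization of the acyclic $\mathcal M$ can be taken to consist of vectors $\hq_k$. In each of our views, both ends of $\bv s$ lie in its larger part. Otherwise the adjacent partition would have an empty part, or would separate a single vertex of the pentagon. By Lemma~\ref{lem:U}, every view has a camera.

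(2) Let $\mathcal M$ have rank three. Take a world point $\bv o$, points $\bv x_k^+,\bv x_k^-$ for each element $k$, and a point $\bv y_T$ for each tope $T$. For each $k$, one view observes $\bv x_k^-,\bv o,\bv x_k^+$ all at $(0,0)$. A second observes them at $(-1,0),(0,0),(1,0)$. The first view forces them to be collinear. The second, having positive depths, then forces $\bv o$ to lie strictly between the other two.

For each $T$ and $k$, one view observes $\bv o,\bv x_k^{T_k},\bv y_T$ at $(1,-\frac12),(-\frac12,1),(-2,-2)$. These three rays are mutually orthogonal. If the center is $\bv c$, then
\[
(\bv y_T-\bv o)^\top(\bv x_k^{T_k}-\bv o)=\|\bv o-\bv c\|^2>0 .
\]
So in a chiral Euclidean reconstruction $(\bv y_T-\bv o)^\top(\bv x_k^+-\bv o)$ has sign $T_k$, and $\mathcal M$ is realizable.

Conversely, let $\bv o=\bv 0$, realize $\mathcal M$ by unit vectors $\bv x_k^+$, and put $\bv x_k^-=-\bv x_k^+$. Represent each tope by a unit vector $\bv y_T$ parallel to no $\bv x_k^+$. For the first view of $k$, place a camera on the line beyond the three points. For the second, place it at distance one from $\bv o$ on a perpendicular. Each triangle $\bv o,\bv x_k^{T_k},\bv y_T$ is isosceles with an acute apex, so it is acute. An acute triangle with sides $a,b,c$ is cut from three orthogonal rays at the squared distances $(b^2+c^2-a^2)/2$, $(a^2+c^2-b^2)/2$ and $(a^2+b^2-c^2)/2$. Congruent triangles in $\R^3$ are related by an orientation preserving rigid motion. This provides the remaining cameras.

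(3) Let $\mathcal M$ have rank four. Take one world point for each element $k$ and one view for each tope $T$, and put $\bv p_{Tk}=(T_k,0)$. An image point $(u,v)$ is at distance less than $1$ from $\bv p_{Tk}$ if and only if
\begin{equation}\label{eq:disc}
u^2+v^2<2T_ku .
\end{equation}
In a solution $u$ therefore has sign $T_k$. Since the depths are positive, the first row of $A_T$ has sign vector $T$ on the vectors $\hq_k$. So $\mathcal M$ is realizable.

Conversely, let the vectors $\hq_k$ realize $\mathcal M$. For each $T$ choose a Euclidean camera whose first row has sign vector $T$ on them, and add a large number $Z$ to its lower right entry. All depths become positive. The left side of \eqref{eq:disc} is $O(Z^{-2})$, while the right side is positive and of order $Z^{-1}$. So \eqref{eq:disc} holds for large $Z$.
\end{proof}

\begin{remark}
In (1) the difficulty is due to chirality alone. Every scene with no four points coplanar gives a projective reconstruction of these instances. Moreover, the answer is unchanged by any perturbation of the images that preserves the orientations of triples. The number five cannot be lowered for images in general position, since any tetrahedron has a camera with positive depths for any such image of four points \cite[Section 1]{Werman}.
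\end{remark}

\section{Summary}\label{sec:summary}

For known cameras, chirality is tested on two views at a time. We have determined when a bounded number of views still suffices for unknown projective cameras and images in general position. It does for at most five points. For six or more points, each number $m\ge3$ of views brings constraints that do not follow from those on fewer views.

Existence of a chiral reconstruction is nevertheless decidable in polynomial time for complete and exact correspondences. With either assumption removed, the problem is $\ER$-complete. Both statements hold for projective and for Euclidean cameras.

We have not tried to optimize the constant $41$ or the exponent in Theorem~\ref{thm:poly}, and the algorithm is not meant to be practical. We leave open the analog of Corollary~\ref{cor:threshold} for Euclidean cameras.

\section{Technical Proofs}\label{sec:proofs}

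\subsection*{Proofs from Section~\ref{sec:six}}

\begin{proof}[Proof of Lemma~\ref{lem:allrec}]
For a space $V$ of functions, let $V|\subseteq\R^n$ be the space of its vectors of values at $t_1,\dots,t_n$. Restriction is injective on $V_d(\phi)$ for $d\le5$, since $n\ge6$. We multiply vectors in $\R^n$ coordinatewise and write $w_i=(w_{ik})_k$. Let $S$ be the row space of the $4\times n$ matrix with columns $\bv q_k$. It contains each of the three-dimensional spaces $w_iV_3(\psi_i)|$.

Fix $i\ge2$. The spaces for the views $1$ and $i$ meet in dimension at least two. So there are independent $f_1,f_2\in V_3(\psi_1)$ and independent $g_1,g_2\in V_3(\psi_i)$ with
\begin{equation}\label{eq:fg}
w_{1k}f_a(t_k)=w_{ik}g_a(t_k)\qquad\text{for }a=1,2\text{ and all }k .
\end{equation}
The function $f_1g_2-f_2g_1\in V_6(\psi_1+\psi_i)$ vanishes at $t_1,\dots,t_6$. Their sum is irrational, so the function is zero. Thus $f_1/f_2=g_1/g_2$. This is a nonconstant elliptic function, so its degree is two or three.

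If the degree were three, $f_1$ and $g_1$ would have the same zeros. This is impossible because $\psi_1\not\equiv\psi_i\pmod\Lambda$. So $f_1,f_2$ have exactly one common zero $c_i$ modulo $\Lambda$, and $g_1,g_2$ have exactly one common zero $c_1$. By uniqueness these zeros are fixed by conjugation modulo $\Lambda$, so we may take them in $\R$. The remaining two zeros of $f_1$ and of $g_1$ agree. Hence $\psi_1-c_i\equiv\psi_i-c_1\pmod\Z$.

We may therefore write $c_1=\phi_i-\psi_1$ and $c_i=\phi_i-\psi_i$, where $\phi_i$ is any real number in a certain class modulo $\Z$. The functions $f_1/\sigma(t-c_i)$ and $g_1/\sigma(t-c_1)$ lie in the same space $V_2(\psi_1+\psi_i-\phi_i)$ and have the same zeros. So they are proportional, and for some real $\gamma_i\ne0$,
\[
\sigma(t-c_1)f_a(t)=\gamma_i\,\sigma(t-c_i)g_a(t),\qquad a=1,2 .
\]
By \eqref{eq:fg}, $t_k$ is a common zero of $f_1,f_2$ if and only if it is one of $g_1,g_2$. Since $c_1\not\equiv c_i$, it is neither. We conclude that
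\begin{equation}\label{eq:ratio}
\frac{w_{ik}}{w_{1k}}=\gamma_i\,\frac{\sigma(t_k-\phi_i+\psi_i)}{\sigma(t_k-\phi_i+\psi_1)}\qquad\text{for all }k .
\end{equation}

It remains to show that $\phi_i$ modulo $\Z$ does not depend on $i$. Write $\sigma_i(t)=\sigma(t-\phi_i+\psi_1)$. By \eqref{eq:ratio}, the space $\sigma_iw_1^{-1}S$ contains the restrictions of $\sigma(t-c_1)V_3(\psi_1)$ and $\sigma(t-c_i)V_3(\psi_i)$. These are hyperplanes of $V_4(\phi_i)$ with different common zeros, so they span it. As $\dim S\le4$,
\[
\sigma_iw_1^{-1}S=V_4(\phi_i)| .
\]
For $i,j\ge2$, the subspaces $\sigma_jV_4(\phi_i)$ and $\sigma_iV_4(\phi_j)$ of $V_5(\phi_i+\phi_j-\psi_1)$ thus have the same restriction, and so are equal. Their common zeros are $\phi_j-\psi_1$ and $\phi_i-\psi_1$ respectively. Hence $\phi_i\equiv\phi_j\pmod\Z$, and we may take all $\phi_i$ equal to one number $\phi$. The lemma follows from \eqref{eq:ratio} with $\gamma_1=1$ and $\lambda_k=w_{1k}/\sigma(t_k-\phi+\psi_1)$.
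\end{proof}

\subsection*{Proofs from Section~\ref{sec:five}}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
Let $g(v)$ be the sum in \eqref{eq:dual}. For $\bv z\in H_{\bv r}$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum_k\sqrt{y_kz_k}\Big)^2\le g(v)\sum_kz_k(1-vr_k)\le g(v).
\]
If $\bv r^\top\bv y\ge0$, then $f_{\bv r}(\bv y)=1=g(0)$, which proves \eqref{eq:dual}. Otherwise $g'(0)<0$ and $g$ tends to infinity at the right end of the interval. So $g'(v)=0$ at some interior $v$. Take $\bv z\in\Delta$ with $z_k$ proportional to $y_k/(1-vr_k)^2$. Then $\bv r^\top\bv z=0$, and both inequalities are equalities. This proves \eqref{eq:dual}.

As an infimum of linear functions, $f_{\bv r}$ is concave on $\interior\Delta$, and by continuity on $\Delta$. Finally let $r_4,r_5<0<r_3$, and put $\beta_k=1-r_k/r_3$. Eliminating $z_3$, the polygon $H_{\bv r}$ is given by $z_4,z_5\ge0$ and $\beta_4z_4+\beta_5z_5\le1$. For $y_3=0$, the Cauchy--Schwarz inequality shows that the maximum in \eqref{eq:f} is $y_4/\beta_4+y_5/\beta_5$.
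\end{proof}

The function $\Phi$ below and the distinction between the two kinds of ends are, in other coordinates, those of \cite[Lemmas 10 and 13]{Werman}.

\begin{proof}[Proof of Lemma~\ref{lem:U}]
Fix a scene with dependency $\bv a\in Q_{\bv s}$. A matrix $A$ with $A\hq_k=w_k\hp_k$ exists if and only if $(a_kw_k)_k\in W$, and it is then unique. So the matrices with all $w_k>0$ correspond to the vectors $\bv b$ in the sector of $\bv s$, through $w_k=b_k/a_k$. They have rank three.

Let $l,l'$ be the ends, and let $j$ be another index. Choose $\bv b^0\ne\bv 0$ on the edge $b_l=0$ of the sector. Choose $\bv b^1\in W$ with $b^1_j=0$ and with $b^1_l$ of sign $s_l$. Up to positive scaling, the sector consists of the vectors $\bv b(v)=\bv b^0+v\bv b^1$ with $0<v<\bar v$, where $\bar v$ is finite and $b_{l'}(\bar v)=0$.

The corresponding matrix $A=\begin{bmatrix}G&\bv t\end{bmatrix}$ annihilates
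\[
\bv c=\sum_k\frac{a_kb^1_k}{b_k(v)}\,\hq_k .
\]
This vector is nonzero because $\bv b^1$ is not proportional to $\bv b(v)$. Hence $\det[A;\bv h]=\kappa\,\bv h^\top\bv c$ for all $\bv h$, with $\kappa\ne0$. In particular
\[
\det G=\kappa\,\Phi(v),\qquad \Phi(v):=\sum_k\frac{a_kb^1_k}{b_k(v)} .
\]
The factor $\kappa$ depends continuously on $v$ and on the scene. The scenes with given $\bv s$ and $\epsilon$ form a connected set, so the sign of $\kappa$ depends only on $\epsilon$. Reflecting the scene reverses $\epsilon$ and $\det G$ and preserves $\Phi$. Consequently $U(\bv s,\epsilon)$ is, for one orientation, the set of $\bv a$ for which $\Phi$ takes a positive value. For the other it is the set for which $\Phi$ takes a negative value.

Now $\Phi(v)\to s_l\infty$ as $v\to0$, and $\Phi(v)\to-s_{l'}\infty$ as $v\to\bar v$. If $s_l=s_{l'}$, both signs always occur.

Suppose that $s_l\ne s_{l'}$. An end is never alone in its part, since the dependency on its edge has both signs. So the parts have sizes two and three. We may assume $\bv s=(+,+,-,-,-)$, $l=1$ and $j=2$. For $k=3,4,5$ put $r_k=-b_k^1/b_k^0\ne0$, so that $b_k(v)=b_k^0(1-vr_k)$. Then $\bar v=1/\max r_k$. Some $r_k$ is negative, because $\bv b^1$ has a negative entry. Using $x_1+x_2=\sum y_k=1$, we find
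\[
v\,\Phi(v)=x_1+\sum_{k=3}^5\frac{y_k\,vr_k}{1-vr_k}=\sum_{k=3}^5\frac{y_k}{1-vr_k}-x_2 .
\]
This is positive for small $v$. By \eqref{eq:dual}, it takes a negative value exactly when $x_2>f_{\bv r}(\bv y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Take a chiral reconstruction, and let $W_i$ be the dependency plane of image $i$. Multiplication by the depths $(w_{ik})_k$ maps the dependencies of the scene injectively into $W_i$ and preserves signs.

If the scene is planar, this map is onto, so all images have the same sector sign vectors. Choose one, $\bv s$, with the largest number of plus signs. In every image both of its ends are positive. By Lemma~\ref{lem:U}, every scene with dependency in $Q_{\bv s}$ gives a chiral reconstruction.

Otherwise the scene has a unique dependency $\bv a$ up to scale, with at most one zero entry. Suppose $a_5=0$. The points $\bv q_2,\dots,\bv q_5$ are affinely independent. Move $\bv q_1$ slightly, so that the new dependency $\bv a'$ is close to $\bv a$ and $a'_5\ne0$. For each $i$ choose $\bv b'\in W_i$ close to $(a_kw_{ik})_k$ with $b'_5=a'_5w_{i5}$. The new depths $b'_k/a'_k$ are close to the old ones. So the resulting matrix is close to $A_i$, and is a camera with positive depths.
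\end{proof}

\subsection*{Proofs from Section~\ref{sec:complexity}}

\begin{proof}[Proof of Lemma~\ref{lem:om}]
Realizability of uniform oriented matroids of rank three, given by their chirotopes, is $\ER$-complete \cite{Mnev,Shor}. To pass to rank four, extend the dual lexicographically by one element in general position and dualize again \cite[Section 7.2]{BLSWZ}. The result is uniform of rank four, is computable in polynomial time, and has the original as a contraction. Duality, lexicographic extension and contraction preserve realizability. So the result is realizable exactly when the original is.

In fixed rank the circuits and cocircuits are read off from the chirotope. In the uniform case the topes are obtained by filling in the zeros of the cocircuits in all ways. Reorienting by a tope makes the oriented matroid acyclic and does not affect realizability.

Finally, suppose that every tope of $\mathcal M$ is the sign vector of a linear form on some vectors in $\R^d$. This persists when the vectors are perturbed into general position. The number of topes of a uniform oriented matroid depends only on its rank and its number of elements, and the topes determine it \cite{BLSWZ}. So the perturbed vectors realize $\mathcal M$. The converse is immediate.
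\end{proof}

\end{document}
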